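\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tf}{\tau_{\rm f}}
\newcommand{\as}{\alpha_s}

\title{Exact Sum Rules for the Transport Coefficients of Heavy Probes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive two exact sum rules for the dispersive transport coefficients of heavy
quarks and quarkonium. The first equates the heavy quark coefficient $\gamma$ to
the flow time derivative of the static quark free energy. It implies that the
thermal part of this coefficient vanishes in pure gauge theory at any coupling,
corrects its published next-to-leading order value in QCD, and constrains the
spectral function from which $\kappa$ is extracted on the lattice. The second
fixes the octet Hamiltonian of the quarkonium Lindblad equation in terms of the
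singlet one and of Euclidean data. Through order $g^6$, the ratio of the octet to
the singlet coefficient is $-1/8$ and not $7/16$.
\end{abstract}

\section{Introduction}

Effective field theories reduce the action of the quark gluon plasma on a heavy
probe to a few gauge invariant correlators, which lattice QCD can address at any
coupling. This programme is reviewed in \cite{review}. Its central result,
obtained in \cite{BESV}, is a Lindblad equation for a small quark-antiquark pair
in which the medium enters through a coefficient $\kappa$ and its dispersive
partner $\gamma$. The latter adds $\gamma r^2/2$ to the color singlet potential
and $7/16$ of this amount to the color octet potential. In \cite{BEVV} $\gamma$
was estimated from lattice mass shifts, and in \cite{TUMQCD} the heavy quark
$\kappa$ was computed in the pure SU(3) theory.

It is now understood that a heavy quark, a singlet and an octet probe different
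correlators \cite{EGM,SY,BPSV}. In \cite{EGM} the heavy quark $\gamma$ was written
as a Euclidean time integral and computed at orders $g^4$ and $g^5$. The singlet
$\gamma$ requires a spectral reconstruction \cite{SY}. The master equation has been
freed from the expansion in the binding energy over the temperature
\cite{ULE,AO}. In potential nonrelativistic QCD (pNRQCD), the equation of \cite{AO}
keeps the correlators distinct, but it contains only dipole vertices, and the
correlators are set equal in its numerical solution. The factor $7/16$ remains
in use \cite{therm}, although it was noticed in \cite{Akamatsu} that at weak
coupling the octet Hamiltonian has a further finite size term.

Here I show that translation invariance relates these coefficients to Polyakov
loops, with no expansion in the coupling of the medium. The results are a formula
for the heavy quark $\gamma$ as a one-point function, eq.~\eqref{flow}; its
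vanishing and the resulting spectral sum rule, eqs.~\eqref{zero} and
\eqref{spectral}; its corrected next-to-leading order value, eq.~\eqref{NLO}; and
the complete Lindblad equation at order $r^2$, eqs.~\eqref{H}--\eqref{C}, whose
octet coefficient is fixed by eqs.~\eqref{sum1}, \eqref{sum2} and \eqref{eighth}.

\section{Heavy probes: Static Sources and Quarkonium}

\subsection{A static source at finite $T$}

Consider $N$ colors and $n_f$ massless flavors in Euclidean time
$0\le\tau\le\beta=1/T$. The coupling is absorbed in the gauge field, so that
$D_\mu=\partial_\mu-iA_\mu$ and $E_i=F_{i0}=\partial_iA_0-D_0A_i$. A static source
in the representation $R$, with Casimir $C_R$, is described by the Wilson line
$U(\tau,\tau')={\rm P}\exp(i\int_{\tau'}^\tau A_0)$. Its Polyakov loop and free
energy are $\ell_R=\Tr\,U(\beta,0)$ and $f_R=-T\ln\langle\ell_R\rangle$. I write
$R=F,A$ for the fundamental and the adjoint representation. The medium is
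homogeneous and isotropic and $\langle\ell_R\rangle\neq0$. For a quark in pure
gauge theory this means the deconfined phase, in a fixed center sector. The average
of a local operator $X$ in the presence of the source is
$\langle X\rangle_R=\langle\Tr[U(\beta,0)X(0)]\rangle/\langle\ell_R\rangle$.

The force correlator and its spectral function are \cite{CLM}
\begin{equation}
G_R(\tau)=-\frac{\langle\Tr[U(\beta,\tau)E_i(\tau)U(\tau,0)E_i(0)]\rangle}
{3\langle\ell_R\rangle}
=\int_0^\infty\frac{d\omega}{\pi}\,\rho_R(\omega)\,
\frac{\cosh\omega(\beta/2-\tau)}{\sinh\beta\omega/2}.
\label{GR}
\end{equation}
The momentum diffusion coefficient and its dispersive partner are \cite{CLM,EGM}
\begin{equation}
\kappa_R=\lim_{\omega\to0}\frac{2T\rho_R(\omega)}{\omega},\qquad
\gamma_R=-\int_0^\beta d\tau\,G_R(\tau).
\label{gR}
\end{equation}
The integral contains a $T$ independent power divergence. To remove it I use
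either dimensional regularization or the difference between two temperatures,
denoted by $\Delta$.

The basic tool is the variation
$\delta U(\tau,\tau')=i\int_{\tau'}^\tau ds\,U(\tau,s)\,\delta A_0(s)\,U(s,\tau')$.
For a displacement, $\delta A_0=\partial_iA_0=E_i+D_0A_i$. The second term
contributes the total derivative $\partial_s[U(\tau,s)A_i(s)U(s,\tau')]$, hence
\begin{equation}
\partial_iU-iA_i(\tau)U+iUA_i(\tau')
=i\int_{\tau'}^\tau ds\,U(\tau,s)E_i(s)U(s,\tau').
\label{DU}
\end{equation}

\subsection{pNRQCD at order $r^2$}

For a pair of quarks of mass $M$ at distance $r$, I assume as in
\cite{review,BESV} that $M\gg1/r\gg\pi T,\Lambda_{\rm QCD}$, that the center of mass
is at rest, and that the couplings to the medium are matched at tree level in
$\as(1/r)$. The medium itself may be strongly coupled.

By \eqref{DU}, a line at $\mathbf x$, parallel transported to the origin, is a line
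in the field $A_0+x_iE_i+\frac12x_ix_jD_iE_j+\dots$. Put the quark, with color
generators $T_1^a$, at $\mathbf r/2$ and the antiquark, with generators $T_2^a$, at
$-\mathbf r/2$. Besides the coupling of the total charge to $A_0$, one finds the
interaction
\begin{equation}
V=-r_iK_i+\tfrac12r_ir_jQ_{ij},\qquad
K_i=\tfrac i2E_i^a\,(T_1-T_2)^a,\qquad
Q_{ij}=-\tfrac i4(D_iE_j)^a\,(T_1+T_2)^a .
\label{V}
\end{equation}
The operator $iE_i$ is the Hermitian field. The dipole $K_i$ induces
singlet-octet and octet-octet transitions. The quadrupole $Q_{ij}$ vanishes on the
singlet and is proportional to the adjoint generator on the octet. It was included
in the perturbative octet free energy in \cite{BGPV}, but it is absent from the
master equations of \cite{BESV,AO}. A single insertion of $Q_{ij}$ is of the same
order in $r$ as two insertions of $K_i$.

The total Hamiltonian is $\sum_{u=s,o}(h_u+\mathsf H_u)\Pi_u+V$. Here $\Pi_s$ and
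$\Pi_o$ project on singlet and octet, $h_u=\mathbf p^2/M+V_u(r)$, $\mathsf H_s$ is
the Hamiltonian of the medium, and $\mathsf H_o$ is that of the medium with a static
adjoint source. I define
\begin{equation}
Z_u=\Tr\,e^{-\beta\mathsf H_u},\qquad \sigma_u=e^{-\beta\mathsf H_u}/Z_u,\qquad
z=Z_o/Z_s=\langle\ell_A\rangle .
\end{equation}
In perturbation theory $z=(N^2-1)[1+O(g^3)]$ \cite{BGPV}. A constant may be moved
between $V_o$ and $\mathsf H_o$. This rescales $z$, so $z$ and $V_o$ must be taken
in the same mass scheme.

\section{Free Energies and Polyakov Loops}

Gauge fields can be smoothed by the gradient flow,
$\partial A_\mu/\partial\tf=D_\nu F_{\nu\mu}$ \cite{flow}. The flow has been used to
compute both $G_F$ \cite{flowkappa} and $f_R$ \cite{flowloop} on the lattice.
These two quantities turn out to be related.

Take all fields at a flow time $\tf>0$, so that no contact singularity occurs.
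Apply \eqref{DU} twice to the closed loop. The end point terms combine into the
covariant derivative of $E_i$, and
\begin{align}
\nabla^2\ell_R={}&i\int_0^\beta d\tau\,\Tr[U(\beta,\tau)\,D_iE_i(\tau)\,U(\tau,0)]
\nonumber\\
&-2\int_0^\beta d\tau\int_0^\tau d\tau'\,
\Tr[U(\beta,\tau)E_i(\tau)U(\tau,\tau')E_i(\tau')U(\tau',0)].
\label{lap}
\end{align}
The time component of the flow equation is $\partial A_0/\partial\tf=D_iE_i$. The
first line of \eqref{lap} is therefore $\partial\ell_R/\partial\tf$.

Now take the thermal average. The left-hand side vanishes, because
$\langle\ell_R\rangle$ does not depend on the position. By time translation
invariance the first line gives
$i\beta\langle\ell_R\rangle\langle D_iE_i\rangle_R$ and the second gives
$6\langle\ell_R\rangle\int_0^\beta d\tau\,(\beta-\tau)G_R(\tau)$. Cyclicity of the
trace implies $G_R(\beta-\tau)=G_R(\tau)$, so the last expression equals
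$3\beta\langle\ell_R\rangle\int_0^\beta d\tau\,G_R$. We obtain
\begin{equation}
\boxed{\;\gamma_R(\tf)=\frac i3\,\langle D_iE_i\rangle_R
=-\frac13\,\frac{\partial f_R}{\partial\tf}\;}
\label{flow}
\end{equation}
{\it The dispersive coefficient of a static source is given by the slope of its
free energy in the flow time. This holds for every temperature, coupling and flow
time, with or without light quarks.} The first equality also holds at $\tf=0$ in
dimensional regularization. At tree level both sides equal
$g^2C_R(8\pi\tf)^{-3/2}/3$.

The ingredients have precedents. Equation \eqref{lap} belongs to the loop calculus
of \cite{Polyakov}, and the connection between loop Laplacians and the Yang--Mills
heat flow is discussed in \cite{Volkov}. Related identities for vacuum Wilson loops
are used in \cite{PV}. In a classical plasma, the analogue is the sum rule for the
second moment of the electric microfield \cite{ILM}. To my knowledge
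\eqref{flow} and its consequences below are new.

A second relation concerns the pair. Let
$Z(r)=\Tr\exp[-\beta(\sum_u\mathsf H_u\Pi_u+V)]$ at fixed $\mathbf r$. By the
construction of $V$, the ratio $Z(r)/Z_s$ is the multipole expansion of
$\langle\ell_F(\mathbf r/2)\,\ell_F^*(-\mathbf r/2)\rangle$, where the expansion is
performed before the dimensionally regularized loop integrals. Translation
invariance allows us to move one loop to the origin and to integrate by parts, and
isotropy gives
\begin{equation}
\frac{Z(r)}{Z_s}=1+z-\frac{r^2}{6}\,\langle|\nabla\ell_F|^2\rangle+\dots .
\label{Zr}
\end{equation}

\section{The quarkonium nonequilibrium evolution in medium: the complete equation
at order $r^2$}

I follow the Born--Markov treatment of \cite{BESV}, in which the medium relaxes
much faster than the pair. The total density matrix is then
$\sum_u\rho_u\otimes\sigma_u$: the medium is in equilibrium with the color charge
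that the pair carries. The average of $K_i$ vanishes by isotropy. The average of
$Q_{ij}$ is $q_u\delta_{ij}$, and \eqref{V} and \eqref{flow} give
\begin{equation}
q_s=0,\qquad q_o=-\frac i{12}\langle D_iE_i\rangle_A=-\frac{\gamma_A}{4}.
\label{q}
\end{equation}
Working to first order in $Q_{ij}$ and to second order in $K_i$, and tracing over
the medium, we get
\begin{align}
\frac{d\rho_u}{dt}&=-i\Big[h_u+\frac{q_u}{2}r^2,\rho_u\Big]
-\sum_v\Big(r_i\,\mathcal A_i^{uv}\rho_u-\mathcal A_i^{vu}\rho_v\,r_i+{\rm h.c.}\Big),
\label{redfield}\\
\mathcal A_i^{uv}&=\int_0^\infty dt\,\mathcal E_{uv}(t)\,e^{-ih_vt}r_ie^{ih_ut},
\qquad
\mathcal E_{uv}(t)=\tfrac13\Tr\big[\sigma_ue^{i\mathsf H_ut}K_i\Pi_v
e^{-i\mathsf H_vt}K_i\big].
\end{align}
The first label of $\mathcal E_{uv}$ is the initial color state, and
$\mathcal E_{ss}=0$. Equation \eqref{redfield} involves no expansion in the binding
energy over $T$. It has the form of the equation in \cite{AO}, with the additional
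octet potential $-\gamma_Ar^2/8$.

When $\pi T$ is much larger than the binding energy, the exponentials in
$\mathcal A_i^{uv}$ can be dropped and
$\mathcal A_i^{uv}=r_i(\kappa_{uv}+i\gamma_{uv})/2$. With
$\tilde{\mathcal E}_{uv}(\omega)=\int dt\,e^{i\omega t}\mathcal E_{uv}(t)$, these
coefficients are
\begin{equation}
\kappa_{uv}=\tilde{\mathcal E}_{uv}(0),\qquad
\gamma_{uv}=-2\,{\rm P}\!\!\int\frac{d\omega}{2\pi}\,
\frac{\tilde{\mathcal E}_{uv}(\omega)}{\omega}.
\end{equation}
Inserting eigenstates $m$ of $\mathsf H_u$ and $n$ of $\mathsf H_v$ gives
$$
Z_u\tilde{\mathcal E}_{uv}(\omega)=\frac{2\pi}{3}\sum_{m,n,i}e^{-\beta E_m}
|\langle n|K_i|m\rangle|^2\,\delta(\omega-E_n+E_m).
$$
Exchanging $m$ and $n$ we find
$Z_v\tilde{\mathcal E}_{vu}(-\omega)=e^{-\beta\omega}Z_u\tilde{\mathcal E}_{uv}(\omega)$.
This is the detailed balance relation of \cite{SY}, written for normalized
states. It implies $\kappa_{os}=\kappa_{so}/z$ and
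\begin{equation}
Z_u\gamma_{uv}+Z_v\gamma_{vu}
=-2Z_u\int\frac{d\omega}{2\pi}\,\tilde{\mathcal E}_{uv}(\omega)\,
\frac{1-e^{-\beta\omega}}{\omega}
=-2Z_u\int_0^\beta d\tau\,G_{uv}(\tau),
\label{pair}
\end{equation}
where $G_{uv}(\tau)=\mathcal E_{uv}(-i\tau)$. Up to normalization, $G_{so}$ is the
correlator of two fields joined by one adjoint line, and $G_{oo}$ is the correlator
with $d^{abc}$ vertices on an adjoint Polyakov loop \cite{BPSV,latadj}.

The evolution takes the Lindblad form
$\dot\rho=-i[H,\rho]+\sum_{n,i}(C^n_i\rho C_i^{n\dagger}
-\frac12\{C_i^{n\dagger}C^n_i,\rho\})$, with $\rho={\rm diag}(\rho_s,\rho_o)$ and
\begin{align}
H&=\begin{pmatrix}h_s&0\\0&h_o\end{pmatrix}
+\frac{r^2}{2}\begin{pmatrix}\gamma_s&0\\0&\gamma_o\end{pmatrix},\qquad
\gamma_s=\gamma_{so},\quad\gamma_o=\gamma_{os}+\gamma_{oo}-\frac{\gamma_A}{4},
\label{H}\\
C_i^0&=\sqrt{\frac{\kappa_{so}}{z}}\;r_i\begin{pmatrix}0&1\\ \sqrt z&0\end{pmatrix},
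\qquad
C_i^1=\sqrt{\kappa_{oo}}\;r_i\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\label{C}
\end{align}
The coefficients $\kappa_{so}$ and $\gamma_s$ are the $\kappa$ and $\gamma$ that
control the singlet width and mass shift in \cite{review}. The equation given
there corresponds to $z=8$, $\kappa_{oo}=5\kappa/16$ and $\gamma_o=7\gamma/16$.

The coefficient $\gamma_o$ is not independent. Equation \eqref{pair} gives at once
\begin{equation}
\gamma_s+z\gamma_o=-\int_0^\beta d\tau\,\big[2G_{so}(\tau)+zG_{oo}(\tau)\big]
+\frac z4\int_0^\beta d\tau\,G_A(\tau).
\label{sum1}
\end{equation}
Power divergences in these integrals are absorbed in $V_s$ and $V_o$. On the other
hand, expanding $Z(r)$ to second order in $r$ and using \eqref{pair},
\begin{align*}
Z(r)&=Z_s+Z_o-\frac{\beta r^2}{2}\Big[Z_oq_o
-\sum_{u,v}Z_u\int_0^\beta d\tau\,G_{uv}(\tau)\Big]\\
&=Z_s+Z_o-\frac{\beta r^2}{2}\,(Z_s\gamma_s+Z_o\gamma_o).
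\end{align*}
Comparison with \eqref{Zr} yields, in dimensional regularization,
\begin{equation}
\boxed{\;\gamma_s+z\,\gamma_o=\frac T3\,\langle|\nabla\ell_F|^2\rangle\;}
\label{sum2}
\end{equation}
{\it Although $\gamma_s$ and $\gamma_o$ are real time quantities, their color
weighted sum is Euclidean. Once $\gamma_s$ is known, the octet Hamiltonian follows
at any coupling with no further analytic continuation.}

\section{Transport Coefficients $\gamma$ and $\kappa$}

\subsection{The heavy quark coefficient}

To remove the flow in \eqref{flow} I use the expansion in local operators at small
flow time \cite{flow}. This is the only additional input of this subsection. It
holds order by order in perturbation theory and, like any operator product
expansion, is assumed to hold beyond it.

At small $\tf$ the flowed line is a static source whose action is corrected by
local operators. An operator of dimension $d$ has a $T$ independent coefficient of
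order $\tf^{(d-1)/2}$, up to logarithms. The operators must be gauge covariant and
invariant under rotations, parity and chiral symmetry. Below dimension three there
is only the identity, since the field strengths are vectors. At dimension three the
only gluonic operator is $D_iE_i$. The Gauss law reduces it to
$(D_iE_i)^a=-ig^2J^a$, with $J^a=\sum_{\rm flavors}\psi^\dagger T^a\psi$, plus a
contact term with the source that is proportional to the identity. For $R=F$ we are
left with
$$
O_1=T_R^aJ^a,\qquad O_2=\sum_{\rm flavors}\psi^\dagger\psi .
$$
For $R=A$, charge conjugation leaves only $O_1$. Hence
\begin{equation}
f_R(\tf)=m_R(\tf)+f_R^{\rm ren}(T)
-\tf\big[c_1\langle O_1\rangle_R+c_2\langle O_2\rangle_R\big]+O(\tf^{3/2}),
\label{sftx}
\end{equation}
where $m_R$ does not depend on $T$. At the scale $\mu=1/\sqrt{8\tf}$ one has
$c_1=g^2[1+O(\as)]$, as follows from \eqref{flow} and the Gauss law, and
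$c_2=O(g^4)$, since it requires the exchange of two gluons.

In pure gauge theory $O_1$ and $O_2$ do not exist. Equations \eqref{flow} and
\eqref{sftx} then give $\Delta\gamma_R(\tf)=O(\sqrt{\tf})$, up to logarithms, and
\begin{equation}
\boxed{\;\Delta\gamma_R=0\qquad(n_f=0)\;}
\label{zero}
\end{equation}
{\it In pure gauge theory the dispersive partner of the heavy quark $\kappa$ has no
thermal part, at any temperature at which it is defined and however strongly
coupled the plasma is.} This explains why the gluonic terms cancel at order $g^4$
in \cite{EGM}, and it fixes the outcome of the lattice calculation proposed there
in the quenched case. It also removes the quadrupole term from \eqref{H} when
$n_f=0$.

With light quarks, the $\overline{\rm MS}$ coefficient is the quark color density
at the position of the source,
\begin{equation}
\gamma_R(\mu)=\frac{g^2}{3}\,\langle T_R^aJ^a\rangle_R ,
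\label{gauss}
\end{equation}
up to a finite mixing at higher orders that depends on the operator basis. This is
the Darwin operator of heavy quark effective theory, whose one-loop anomalous
dimension is given in eq.~(18) of \cite{BM}. In the static limit the terms of that
equation that arise from two $1/M$ insertions are absent, and
\begin{equation}
\mu\frac{d\gamma_R}{d\mu}=-\frac{13N}{3}\,\frac{\as}{4\pi}\,\gamma_R .
\label{RG}
\end{equation}
The coefficient does not depend on $R$. In Feynman gauge, and in units of
$(\as/4\pi)\ln\mu^2$, the light vertex and the static vertex with their self
energies give $-N/2$ and $N$. Gluon exchange between the two gives $N$, the closed
quark loop gives $-2n_f/3$, and the factor $g^2$ gives
$-\beta_0=-11N/3+2n_f/3$. The sum is $-13N/6$. The exchange diagrams combine into
commutators of color generators, so at one loop $O_2$ neither runs nor mixes with
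$O_1$.

For $\tf\to0$ it follows that
\begin{equation}
\Delta\gamma_R(\tf)\propto\as\big(1/\sqrt{8\tf}\big)^{\eta}\to0,\qquad
\eta=\frac{13N}{6\beta_0},
\label{eta}
\end{equation}
up to terms with higher powers of $\as$, which also vanish. For $N=n_f=3$,
$\eta=13/18$. {\it In QCD the heavy quark $\gamma$ is thus a running quantity, which
tends logarithmically to zero when the cutoff is removed.} In \eqref{H} it is to be
taken at the matching scale $\mu\sim1/r$.

\subsection{Weak coupling}

Equation \eqref{gauss} shortens the perturbative calculation. At order $g^4$ one
gluon joins the source to a quark loop, and
$\gamma_R=-(g^2C_R/3)\int_k\Pi_q(k)/k^2$, with $\int_k=\int d^3k/(2\pi)^3$. The
thermal part of the static quark loop is
$$
\Pi_q(k)=\frac{2g^2n_f}{\pi^2}\int_0^\infty dp\;p\,n_{\rm F}(p)\,
L\Big(\frac k{2p}\Big),\qquad
L(x)=\frac12+\frac{1-x^2}{4x}\ln\Big|\frac{1+x}{1-x}\Big| .
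$$
Using $\int_0^\infty dx\,L=\pi^2/8$ and $\int_0^\infty dp\,p^2n_{\rm F}=3\zeta(3)T^3/2$
we find $\int_k\Pi_q/k^2=3\zeta(3)g^2n_fT^3/(8\pi^2)$.

Odd powers of $g$ come from the Debye mass $m_D^2=m_g^2+m_q^2$, where
$m_g^2=Ng^2T^2/3$ and $m_q^2=\Pi_q(0)=n_fg^2T^2/6$. Order $g^5$ requires one soft
$A_0$ propagator and no further gluon. If both its ends lie on the source, or both
on the quark loop, the color trace vanishes. In the remaining diagram
$\Pi_q\to m_q^2$ and $\int_k(k^2+m_D^2)^{-1}=-m_D/(4\pi)$. Altogether
\begin{equation}
\gamma_R=-2\zeta(3)\,C_R\,n_f\,\as^2T^3+\frac{\as C_R}{3}\,m_q^2\,m_D+O(g^6).
\label{NLO}
\end{equation}
The first term agrees with \cite{EGM}. The second does not: eq.~(21) of that paper
has $\as C_Fm_D^3/3$, which would violate \eqref{zero}.

The difference can be traced directly in $G_F$, without using any sum rule. The
term of \cite{EGM} comes from a soft gluon exchanged between the two fields. The
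same order is reached when a hard gluon is exchanged in the presence of a soft
$A_0$, which may be taken constant. Let $e^{i\theta_j}$ be the eigenvalues of
$U(\beta,0)$, with $\sum_j\theta_j=0$. They act as imaginary color chemical
potentials. The quark has color $j$ with weight
$w_j=e^{i\theta_j}/\sum_le^{i\theta_l}$, and a gluon of color $j\bar k$ has
occupation number $n_{jk}=[e^{\beta p-i(\theta_j-\theta_k)}-1]^{-1}$. Emission and
absorption give, up to $\theta$ independent terms,
$$
G_F(\tau)=\frac{g^2}{6}\sum_{j,k}w_j\int_pp\,
\big[(1+n_{jk})e^{-p\tau}+n_{kj}\,e^{p\tau}\big].
$$
Integrate over $\tau$ and use $w_j(1+n_{jk})e^{-\beta p}=w_kn_{jk}$. Dropping
scaleless integrals,
$$
\int_0^\beta d\tau\,G_F=\frac{g^2}{3}\sum_{j,k}w_j\int_p(n_{jk}-n_{kj})
=-\frac{g^2T^3}{9}\sum_j\theta_j^2+O(\theta^3).
$$
In the last step I used $\int_p(n_{jk}-n_{kj})\simeq i(\theta_j-\theta_k)T^3/3$ and
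$w_j\simeq(1+i\theta_j)/N$. The soft average is
$\langle\sum_j\theta_j^2\rangle=\beta^2\langle\Tr A_0^2\rangle=-\as NC_Fm_D/T$, so
this region contributes $-\as C_Fm_g^2m_D/3$ to $\gamma_F$. It cancels the gluonic
part of $\as C_Fm_D^3/3$ and leaves exactly the second term of \eqref{NLO}.

For a singlet the weights $w_j$ are absent, and the sum over $j,k$ of
$n_{jk}-n_{kj}$ vanishes. The known result \cite{BGVP,EGM}
\begin{equation}
\gamma_s=-2\zeta(3)\,C_F\Big(\frac43N+n_f\Big)\as^2T^3
+\frac{\as C_F}{3}\,m_D^3+O(g^6)
\label{gs}
\end{equation}
is therefore not affected.

\subsection{The octet coefficient}

The right-hand side of \eqref{sum2} is of very high order in $g$. In the static
gauge $\partial_0A_0=0$, and with canonically normalized fields,
$\ell_F=N-g^2\beta^2A_0^aA_0^a/4+\dots$. The operator $|\nabla\ell_F|^2$ thus
starts at order $g^4$, with four static fields at one point.

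Without Debye resummation, diagrams made only of static modes are scaleless. Up to
order $g^6$ a nonstatic loop can appear only as a self energy on one propagator.
The other two fields are then joined by a free massless propagator at coincident
points, which is again scaleless. Giving that propagator the mass $m_D$ costs one
more power of $g$, while diagrams in which all momenta are soft start at order
$g^8$. Therefore $\langle|\nabla\ell_F|^2\rangle=O(g^7)$. Since $\gamma_s=O(g^4)$
and $z=(N^2-1)[1+O(g^3)]$, we conclude that
\begin{equation}
\boxed{\;\gamma_o=-\frac{\gamma_s}{N^2-1}+O(g^7T^3)\;}
\label{eighth}
\end{equation}
{\it For $N=3$ the entry $7/16$ of the Lindblad Hamiltonian has to be replaced by
$-1/8$ through next-to-next-to-leading order. The thermal force in the octet
channel has the opposite sign to the one used so far.} At strong coupling the
departure from $-1/8$ is given by \eqref{sum1}.

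Equation \eqref{eighth} can be checked against the two-loop correlators of
\cite{BPSV}. There it is shown that, at order $g^4$, $G_{oo}$ and $G_A$ equal $G_F$
up to their tree level color factors, and that $G_{so}-G_F$ is odd under
$\tau\to\beta-\tau$. With \eqref{pair} this gives
$$
\gamma_{os}=\frac{2\gamma_F-\gamma_s}{N^2-1},\qquad
\gamma_{oo}=\frac{N^2-4}{2(N^2-1)}\,\gamma_F,\qquad
-\frac{\gamma_A}{4}=-\frac{N^2}{2(N^2-1)}\,\gamma_F .
$$
In the sum $\gamma_F$ cancels and \eqref{eighth} is reproduced.

The value $(N^2-2)/[2(N^2-1)]=7/16$ is recovered by dropping the last term and
setting $\gamma_F=\gamma_s$. By \eqref{NLO} and \eqref{gs}, neither step is
justified in QCD at leading order. With that value, the color average
$(\gamma_s+z\gamma_o)/(1+z)$ would be $\gamma_s/2$ rather than $O(g^7)$. A thermal
force would also survive at $N\to\infty$, where the two constituents of an octet
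decouple.

\subsection{Consequences for the lattice calculation of $\kappa$}

Consider the unflowed correlator and cut off the end points,
$I(\epsilon)=\int_\epsilon^{\beta-\epsilon}d\tau\,G_R$. This changes the regulator of
\eqref{gR} only at short distances. The change is therefore described by the
operators of \eqref{sftx}. The coefficients of $O_1$ and $O_2$ are now $O(g^4)$,
because each of the two fields must be attached to a propagator. Hence
$\Delta I(\epsilon)=-\Delta\gamma_R(\mu=1/\epsilon)$ at leading logarithmic
accuracy, and $\Delta I(\epsilon)\to0$ for $\epsilon\to0$ by \eqref{zero} and
\eqref{eta}. From \eqref{GR},
$$
I(\epsilon)=\frac2\pi\int_0^\infty d\omega\,\frac{\rho_R(\omega)}{\omega}
\big[e^{-\epsilon\omega}-2n_{\rm B}(\omega)\sinh\epsilon\omega\big],
$$
and the term with the Bose distribution is $O(\epsilon)$. Thus, with or without
light quarks,
\begin{equation}
\boxed{\;\lim_{\epsilon\to0}\int_0^\infty\frac{d\omega}{\omega}\,
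e^{-\epsilon\omega}\,\Delta\rho_R(\omega)=0\;}
\label{spectral}
\end{equation}
In pure gauge theory the limit is approached as a power of $\epsilon$. In QCD it is
approached logarithmically. Differentiating $\Delta I$ and using \eqref{RG} gives,
at short times,
\begin{equation}
\Delta G_R(\tau)\simeq\frac{13N\as}{24\pi}\,\frac{\Delta\gamma_R(1/\tau)}{\tau}.
\end{equation}
This corresponds to a tail
$\Delta\rho_R(\omega)\simeq\frac{13}{24}N\as\,\Delta\gamma_R(\omega)$. At lowest
order its thermal part is $-\frac{13}{12}\zeta(3)NC_Rn_f\as^3T^3$, which does not
fall off as a power of $\omega$.

The integrand of \eqref{spectral} equals $\Delta(\kappa_R/2T)$ at $\omega=0$.
{\it If $\kappa/T$ differs between two temperatures, the two spectral functions
must cross.} Extractions of $\kappa$ usually join an infrared term
$\kappa\omega/2T$ to a vacuum-like ultraviolet term \cite{TUMQCD,flowkappa}. For the
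simplest model of this kind, $\rho=\max(\kappa\omega/2T,\,c\,\omega^3)$ with a
$T$ independent $c$, the excess over $c\,\omega^3$ contributes
$\frac23(\kappa/2T)^{3/2}c^{-1/2}$ to the integral. The sum rule would then force
$\kappa/T$ to be constant. A growth of the infrared weight with $T$ must instead be
paid for by a depletion at higher frequencies, and \eqref{spectral} is a linear
constraint that imposes this on any reconstruction.

\section{Outlook}

{\it Translation invariance determines the heavy quark $\gamma$ from a single
Polyakov loop, and it determines the octet $\gamma$ from the singlet one and from
Euclidean correlators.} Equation \eqref{flow} is an identity.
Equations \eqref{zero} and \eqref{spectral} use in addition the short distance
expansion. The Lindblad equation rests on the same multipole and Born--Markov
approximations as that of \cite{review}, but it keeps all terms of order $r^2$ and
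does not identify different correlators.

The sum rules do not determine the singlet coefficient $\gamma_s$ itself, nor
$\kappa$. These still require a spectral analysis. I have also not solved the
corrected equation, so the effect of the new octet Hamiltonian on regeneration and
on $R_{AA}$ remains to be quantified. In existing codes this amounts to changing
the constants in \eqref{H} and \eqref{C}.

On the lattice, both sides of \eqref{flow} are built from observables that are
already computed with the gradient flow, so that the identity can serve as a test
of their continuum limit. The correlators that enter \eqref{sum1} have been studied
in the quenched theory \cite{latadj}. Their time integrals would show how far
$\gamma_o/\gamma_s$ departs from $-1/8$ near the transition.

\end{document}
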